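# Metric Poissonian pair correlation for real sequences under a logarithmic energy saving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(x_n)$ be a real sequence whose gaps are bounded below. We prove that if its additive energy is $O(N^3/(\log N)^C)$, for a suitable absolute constant $C$, then $(\alpha x_n)$ has Poissonian pair correlation for almost every $\alpha$. This was known for integer sequences. For real sequences the known criteria required a power saving, even under the Lindelöf hypothesis. The main tool is an inverse theorem for planar point sets in which many pairs have nearly rational slope.

## 1. Introduction

An increasing real sequence $(x_n)$ is *well spaced* if $\inf(x_{n+1}-x_n)>0$. It is *metric Poissonian* if, for almost every $\alpha$,
$$R_N(s,\alpha):=\frac1N\#\{m\ne n\le N:\ \|\alpha(x_m-x_n)\|\le s/N\}\longrightarrow 2s\qquad\text{for all }s>0.$$
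Put $X_N=\{x_1,\dots,x_N\}$ and
$$E(X,\gamma)=\#\{(a,b,c,d)\in X^4:\ |a-b+c-d|\le\gamma\}.$$

### Previous results

For **integer** sequences, Aistleitner, Larcher and Lewko [ALL] proved that $E(X_N,1)\ll N^{3-\delta}$ implies the metric Poissonian property. Bloom and Walker [BW] weakened the hypothesis to $N^3/(\log N)^C$, and Bera and Malavika [BM] obtained $C=14.71$. The primes have energy $\asymp N^3/\log N$ and are not metric Poissonian [Wa].

For well-spaced **real** sequences, the following bounds on $E(X_N,1)$ were known to suffice.

| Bound | Source |
|---|---|
| $N^{183/76-\delta}$ | Aistleitner, El-Baz and Munsch [AEM] |
| $N^{5/2-\delta}$ | Kerr and Wang [KW] |
| $N^{3-\delta}$, under the Lindelöf hypothesis | [AEM] |

A proof of the Riemann hypothesis was announced in November 2026 (see [Ba]), so we take the last line as the state of the art. That argument loses a factor given by a pointwise bound for $|\zeta(\frac12+it)|^2$, and no such bound can be a power of $\log t$.

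### New results

We prove the Bloom–Walker theorem for real sequences, using no information about $\zeta$.

**Theorem 1.** *There is an absolute constant $C$ such that every well-spaced real sequence with $E(X_N,1)\ll N^3/(\log N)^C$ is metric Poissonian.*

The primes show that this is best possible apart from the value of $C$. Our $C$ is large, and we do not compute it. Theorem 1 follows from a criterion at the finer scale $1/N$.

**Theorem 2.** *There is an absolute constant $C$ such that a well-spaced sequence is metric Poissonian whenever $E(X_N,1/N)\ll N^3/(\log N)^C$ and every interval of length $N$ contains $O(N/(\log N)^C)$ points of $X_N$.*

The second condition holds if $x_{n+1}-x_n\gg(\log n)^C$. Open Problem 4 of [AEM] asks whether a power saving in $E(X_N,1/N)$ suffices. Kerr and Wang proved this under essentially quadratic growth. Theorem 2 needs only a logarithmic saving and slightly superlinear growth. It does not cover $n+\log n$ or $n\log n$, which are treated in [TZZ].

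**Corollary 3.** *There is an absolute constant $C$ such that an increasing sequence is metric Poissonian if its gaps $d_n=x_{n+1}-x_n$ satisfy $d_n\gg(\log n)^C$ and $d_{n+1}-d_n\gg(\log n)^C/n^2$.*

The corresponding result of [KW] requires $d_{n+1}-d_n\gg n^{-1/10000}$.

### Method

Our first step resembles the one that Ghosh and Kumaraswamy [GK], after Bourgain [Bo], use for Oppenheim-type problems. A second moment in the dilation parameter reduces the problem to counting solutions of $z'\approx\beta z$, where $z,z'$ are differences. They control this count by the energy (the case $\beta=1$), with only logarithmic losses in their §2. In their §4 they reach a sharp count by a self-improving iteration over scales, due to Robert and Sargos.

Here $\beta=j/j'$ varies, and we cannot afford the pointwise zeta estimates used in [GK]. We replace them with Theorem 5, whose iteration over scales is geometric.

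Borrowed ideas include the variance reduction of [RT, AEM], the cell argument for Cartesian products [ST], Heath-Brown's squaring trick as used in [KW], auxiliary polynomials as in [Wl], and the rescaling of tubes as in [GSW].

## 2. The main estimates and preliminaries

Throughout, $L\ge2$ is a parameter. We write $A\lesssim B$ or $A=\tilde O(B)$ if $|A|\le L^CB$ with $C$ absolute. We write $A\approx B$ if $A\lesssim B\lesssim A$. A quantity is *large* if it exceeds $L^C$, where $C$ is a sufficiently large absolute constant, chosen after the exponents with which it is compared. We write $v\wedge v'$ for the determinant of two planar vectors.

Let $X$ be a $1$-separated set of $N$ reals. The letters $z,z'$ run over the positive differences of $X$, with multiplicity. Put
$$\mathcal N(X,J)=\#\{(j,j',z,z'):\ j,j'\in[J,2J)\cap\mathbb Z,\ |jz-j'z'|\le1\}.$$

**Theorem 4.** *Suppose $L\ge\log N$, $1\le J\le LN$ and $\mathcal N(X,J)\ge N^4/L$. Then at least one of the following holds:*

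* **(I)** *$E(X,1/N)\gtrsim N^3$;*
* **(II)** *some interval of length $N$ contains $\gtrsim N$ points of $X$.*

An **$(H,L)$-graph** is a bipartite graph $G\subset U\times W$ with $|U|,|W|\le LH^2$ and $|G|\ge H^4/L$, labelled as follows. Each edge $e$ carries a primitive vector $v(e)\in\mathbb Z^2$ with $|v(e)|\le H$, and edges with a common vertex have non-parallel labels.

For $\rho>0$, a **$\rho$-realization** assigns to each vertex a point of $\mathbb R^2$, denoted by the same letter, and to each edge $e=(u,w)$ a number $\lambda(e)\in[1,2]$, such that
$$|u-w-\lambda(e)v(e)|\le\rho .$$

**Theorem 5.** *There is an absolute constant $C_0$ with the following property. Suppose an $(H,L)$-graph has a $\rho$-realization with $\rho=1/(KH)$ and $K\ge L^{C_0}$. Then $\gtrsim H^4$ edges have $\lambda(e)$ in a single interval of length $\rho/H$.*

We use four standard facts.

* **(F1)** A symmetric convex region of area $A$ contains $O(1+A/g)$ pairwise non-parallel vectors of a lattice of covolume at least $g$.
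* **(F2)** Distinct fractions with denominators at most $H$ differ by at least $H^{-2}$.
* **(F3)** Suppose a symmetric convex region of area $A$ contains two independent integer vectors. Then it lies in $\{t_1e_1+t_2e_2:|t_i|\le H_i\}$ for some basis $e_1,e_2$ of $\mathbb Z^2$ and some $1\le H_1\le H_2$ with $H_1H_2\ll A$.
* **(F4)** If $r(m)$ counts the pairs in $X^2$ with difference in $[m\gamma,(m+1)\gamma)$, then $E(X,\gamma)\asymp\sum r(m)^2$. Hence $E(X,t\gamma)\ll(1+t)E(X,\gamma)$.

**Lemma 6** (Vinogradov). *Suppose $\|m\theta\|\le\varepsilon$ for $R\ge2+48\varepsilon H$ integers $|m|\le H$. Then there is an integer $1\le b\le4H/R$ with $\|b\theta\|\le4\varepsilon/R$.*

*Proof.* Write $\theta=a/b+\xi$ with $(a,b)=1$, $b\le4H$ and $|\xi|\le1/(4bH)$. A solution with $b\nmid m$ has $\|ma/b\|\le2\varepsilon$. There are at most $4\varepsilon b(2H/b+1)\le24\varepsilon H$ of these. The solutions with $b\mid m$ number at most $1+2\min(H,\varepsilon/|\xi|)/b$. So $R\le4\min(H,\varepsilon/|\xi|)/b$. ∎

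Call a pair $(v_1,v_2)$ of primitive vectors *special* if $\gamma v_1\parallel v_2$ for some nonsingular integer matrix $\gamma$ with entries at most $H^{1/4}$ in absolute value. Each $v_1$ lies in $O(H)$ special pairs.

**Lemma 7.** *Let $\Phi(v_1,v_2)$ be a nonzero rational bihomogeneous form of degree at most $60$ in each vector. Let $\mathcal W$ be a set of non-special pairs of primitive vectors of length at most $H$, with no direction repeated in either coordinate. If $\Phi$ vanishes on $\mathcal W$, then $|\mathcal W|\ll H^{9/5}$.*

*Proof.* Consider an absolutely irreducible component of $\Phi=0$ in $\mathbb P^1\times\mathbb P^1$, of bidegree $(d_1,d_2)$. It contributes $O(1)$ points if $d_1d_2=0$. By Bézout's theorem, the same holds if it is not defined over $\mathbb Q$.

An irreducible curve of degree $d$ in $\mathbb P^3$ has $O_{d,\epsilon}(B^{2/d+\epsilon})$ rational points of height at most $B$ [HB, Theorem 5]. By the Segre embedding, a component with $d_1+d_2\ge3$ therefore contributes $O(H^{4/3+\epsilon})$ points.

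There remains a curve $\gamma v_1\parallel v_2$ with $\gamma$ nonsingular, which we may assume contains three points of $\mathcal W$. These determine $\gamma$ up to a scalar. So we can take $\gamma$ integral and primitive, with largest entry of size $h$, where $H^{1/4}<h\ll H^6$.

If $\gamma v_1=\pm gv_2$ with $g\ge1$, then $g\mid\det\gamma$. The vector $v_1$ lies in the lattice $\gamma v\equiv0\pmod g$, of index at least $g$. It also lies in the region $|v|\le H$, $|\gamma v|\le gH$, of area $O(gH^2/h)$. By (F1) and the divisor bound there are $O(H^{7/4+\epsilon})$ points. ∎

## 3. The inverse theorem at one scale

**Proposition 8.** *Let an $(H,L)$-graph have a $\rho$-realization with $\rho\le H^{-1/2}$. Suppose that either*

* **(a)** *$\rho\le H^{-50}$, or*
* **(b)** *the values $\lambda(e)$ are covered by at most $H^{1/50}$ intervals of length $H^{-3/2}$.*

*Then at least $L^{-C_1}H^4$ edges have $\lambda(e)$ in one interval of length $\rho/H$, where $C_1\ge1$ is absolute.*

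*Proof.* We may assume that $H$ is large, since otherwise a single edge suffices.

For fixed $k,l$, Hölder's inequality gives $\gtrsim H^{2(k+l)}$ copies of $K_{k,l}$ in any subgraph with $\gtrsim H^4$ edges. Let $B$ be a large power of $L$. Call a copy *generic* if

* no two of its labels at a common vertex form a special pair, and
* any three of its labels at a common vertex satisfy $\gcd(v_1\wedge v_2,\,v_1\wedge v_3)\le B$.

By (F1), the number of triples of non-parallel labels violating the second condition is $\ll H^2\sum_{B<g\le H^2}(H^2/g)^2\ll H^6/B$. A vertex and a label determine the neighbour. So there are $\lesssim H^{2(k+l)}(H^{-1}+B^{-1})$ non-generic copies, and $\gtrsim H^{2(k+l)}$ generic ones.

### Step 1: an exact rational model

We find a subgraph with $\gtrsim H^4$ edges, and points $u^*,w^*\in\mathbb Q^2$ attached to its vertices, such that
$$u^*-w^*=r(e)v(e),\qquad r(e)\in\mathbb Q\cap[\tfrac14,4].\tag{1}$$

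It suffices to find $\gtrsim H^8$ four-cycles in which every ratio of two $\lambda$'s is within $\eta$ of a fraction with denominator at most $h$, where
$$h^3(\eta H+\rho)\ll H^{-2/25}.\tag{2}$$
Indeed, fix an edge $e_0=(u_0,w_0)$ lying in $\gtrsim H^4$ such cycles. For each edge $e$ of these cycles, fix such a fraction $r(e)$ approximating $\lambda(e)/\lambda(e_0)$, with $r(e_0)=1$. Around a cycle, the alternating sum of the $r(e)v(e)$ is $O(\eta H+\rho)$ and has denominator at most $h^3$, so it vanishes. Then
$$u^*=r(u,w_0)v(u,w_0),\qquad w^*=v(e_0)-r(u_0,w)v(u_0,w)$$
satisfy (1) on the edges opposite to $e_0$.

*Case (a).* There are $\gtrsim H^6$ triples $(u_1,u_2,u_3)$ that form a generic $K_{3,1}$ with $\gtrsim H^2$ vertices $w$. Fix one. Write $v_i,\lambda_i$ for the data of $(u_i,w)$, and put $\Delta_{ij}=v_i\wedge v_j$, $b=u_1-u_3$ and $c=u_2-u_3$. Up to errors $O(\rho H)$,
$$b\wedge v_1=\lambda_3\Delta_{13},\qquad b\wedge v_3=\lambda_1\Delta_{13},\qquad c\wedge v_2=\lambda_3\Delta_{23}.\tag{3}$$
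So the linear form
$$\ell_w(b',c')=\Delta_{23}(b'\wedge v_1)-\Delta_{13}(c'\wedge v_2)$$
on $\mathbb R^4$ has integer coefficients $O(H^3)$, and $\ell_w(b,c)\ll\rho H^3$.

These forms have rank at least $3$. Otherwise they all vanish at two independent rational vectors $(b',c')$ and $(b'',c'')$, and then
$$(b'\wedge v_1)(c''\wedge v_2)-(b''\wedge v_1)(c'\wedge v_2)=0$$
for every $w$. By Lemma 7 this bilinear form is identically zero, that is, $b'\otimes c''=b''\otimes c'$. Independence forces $b'=b''=0$ or $c'=c''=0$. The vanishing of $\ell_w$ then makes $v_2$ or $v_1$ parallel to two independent vectors, which is impossible.

Three independent forms give an integer matrix with least singular value $\gg H^{-6}$. Its kernel is spanned by an integer vector $(b^*,c^*)\ll H^9$. Hence $b=tb^*+O(\rho H^9)$ for some real $t$.

By (3), for every $w$, both $\lambda_1$ and $\lambda_3$ have the form $tm/n+O(\rho H^{10})$ with integers $0<|m|\ll H^{10}$ and $1\le n\le H^2$. So the cycles $u_1wu_3w'$ satisfy (2) with $h\ll H^{12}$ and $\eta\ll H^{-40}$. As the triple varies we obtain $\gtrsim H^8$ cycles.

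*Case (b).* Put $\sigma=1/50$. Classify the paths $uwu'$ by $u,u'$ and the two intervals containing their $\lambda$'s. Classes with fewer than $H^{2-3\sigma}$ paths contain $\lesssim H^{6-\sigma}$ paths in total, and these lie in $\lesssim H^{8-\sigma}$ four-cycles.

In any other class, let $\lambda,\lambda'$ be the values on one path. The labels $v,v'$ of every path in the class satisfy
$$\lambda v-\lambda'v'=u-u'+O(H^{-1/2}).$$
The first coordinate of $v$ takes $\gg H^{1-3\sigma}$ values. Subtracting two such relations gives $\|m\lambda/\lambda'\|\ll H^{-1/2}$ for $\gg H^{1-3\sigma}$ integers $|m|\le2H$. By Lemma 6, the ratio of the $\lambda$'s on each path in the class is within $O(H^{3\sigma-3/2})$ of a fraction with denominator $O(H^{3\sigma})$.

The same argument applies to paths $wuw'$. So $\gtrsim H^8$ cycles satisfy (2) with $h\ll H^{6\sigma}$ and $\eta\ll H^{3\sigma-3/2}$.

### Step 2: one value of $r$ occurs $\gtrsim H^4$ times

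For rationals, $a\mid b$ means $b\in a\mathbb Z$, and a gcd is the positive generator of the generated subgroup. For a set $S$ of vertices, let $\delta(S)$ be the gcd of the coordinates of the differences of their starred points.

Let $S=\{y_1,y_2,y_3\}$ consist of neighbours of one vertex, with edge data $r_i,v_i$. By (1), $(y_1^*-y_j^*)\wedge v_j=\pm r_1(v_1\wedge v_j)$. Therefore
$$\gcd(r_1,r_2,r_3)\ \mid\ \delta(S)\ \mid\ r_1\gcd(v_1\wedge v_2,v_1\wedge v_3).\tag{4}$$

Take a generic $K_{900,4}$ in the subgraph from Step 1, with vertices $u_1,\dots,u_{900}$ and $w_1,w_2,w_3,w$. Let $g\lesssim1$ be the product of all the gcds in the definition of genericity. Put $S_0=\{w_1,w_2,w_3\}$. For any triple $S$ of the $u_i$ and any $u'\in S$, (4) gives
$$\delta(S_0)\mid g\gcd_{u\in S}r(u,w_1)\mid g\,\delta(S)\mid g^2r(u',w),$$
$$\gcd_{u\in S}r(u,w)\mid\delta(S)\mid g\gcd_{j\le3}r(u',w_j)\mid g\,\delta(S_0).$$
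Put $T=g^2/\delta(S_0)$. Then the numbers $n_i=T\,r(u_i,w)$ are integers in $[T/4,4T]$, and the gcd of any three of them divides $g^3$.

Fix $S_0$ and $g$ so as to retain $\gtrsim H^{1802}$ tuples $(u_1,\dots,u_{900},w)$. These involve $\gtrsim H^4$ edges $(u_1,w)$, on which $r$ takes $O(T)$ values. It remains to show that $T\lesssim1$.

Suppose that $T$ is large. Fix $u_1,\dots,u_{900}$ occurring with $\gtrsim H^2$ vertices $w$. Let $a_1\ge a_2\ge\cdots$ be the exponents of a prime in the $n_i$. Then $a_3$ is at most its exponent in $g^3$, and
$$\sum a_i\le2a_1+O(a_3),\qquad\sum_{i<j}\min(a_i,a_j)\le\tfrac12\sum a_i+O(a_3).$$
It follows that
$$\operatorname{lcm}(n_1,\dots,n_{900})\gtrsim T^{450},\qquad\prod_{i<j}\gcd(n_i,n_j)\lesssim T^{450}.\tag{5}$$
Write $v_i=v(u_i,w)$. The points
$$p_i=T(u_i^*-u_1^*)=n_iv_i-n_1v_1,\qquad p=T(w^*-u_1^*)=-n_1v_1$$
are integral, have size $O(TH)$, and satisfy $p\equiv p_i\pmod{n_i}$. The $p_i$ do not depend on $w$, and distinct $w$ give distinct $p$.

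*Suppose $T\le H^{1/2}$.* By (5) and averaging, some three of the $n_i$ have pairwise gcds with product $\lesssim T^{3/899}$. Their lcm is thus $\gtrsim T^{2.99}$. There are $O(T^3)$ choices for these indices and values, and each choice determines $p$ modulo the lcm. So the number of $w$ is
$$\lesssim T^3\big(1+(TH)^2T^{-5.98}\big)\le H^{3/2}+H^2T^{-0.98},$$
a contradiction.

*Suppose $T>H^{1/2}$.* The points have size $O(T^3)$. There are $1891$ monomials of degree at most $60$ in two variables. By Siegel's lemma, some nonzero integer polynomial $F$ of degree at most $60$, with coefficients $O(T^{180})$, vanishes at all $900$ points $p_i$. Now $F(p)\ll T^{360}$, and $F(p)$ is divisible by every $n_i$. By (5), $F(p)=0$.

We also have
$$p=\frac{p_2\wedge v_2}{v_1\wedge v_2}\,v_1 .$$
Hence $(v_1\wedge v_2)^{60}F(p)$ is a form of bidegree $(60,60)$ in $(v_1,v_2)$. It is nonzero, because $p_2\ne0$ and every point off the line $\mathbb Rp_2$ arises from some real $v_1,v_2$. Lemma 7 allows only $O(H^{9/5})$ vertices $w$, again a contradiction.

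### Step 3: recovering the precision

Keep the edges with the popular value of $r$, and rescale the model so that $u^*-w^*=v(e)$. Discard the edges with $|v(e)|\le H/B'$, where $B'$ is a large power of $L$. Then $\gtrsim H^4$ edges remain.

For a copy of $K_{3,3}$, let $\mathbf p\in\mathbb Z^{10}$ record its starred points relative to $w_1^*$. Each $\mathbf p$ arises from at most $LH^2$ copies. Consider the linear map
$$\mathcal R_{\mathbf p}:\mathbb R^{12}\to\mathbb R^9,\qquad(y_i,y_j')\longmapsto\big((y_i-y_j')\wedge(u_i^*-w_j^*)\big)_{i,j\le3}.$$
Its kernel contains the translations and $(u_i^*,w_j^*)$.

Up to a right-angle rotation, $\mathcal R_{\mathbf p}$ is the rigidity matrix of $K_{3,3}$. Laman's theorem [La] says that the rows of a planar rigidity matrix are generically independent if every $m\ge2$ vertices span at most $2m-3$ edges. This holds for $K_{3,3}$. So some $9\times9$ minor is a nonzero form $\Psi(\mathbf p)$ of degree $9$.

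In a fixed cube, the set $|\Psi|\le\tau$ has measure $O(\tau^c)$ for some absolute $c>0$, by the Remez inequality. Hence only $O((\tau+1/H)^cH^{10})$ integer points $\mathbf p\ll H$ have $|\Psi(\mathbf p)|\le\tau H^9$. It follows that $\gtrsim H^{12}$ copies have $|\Psi(\mathbf p)|\gtrsim H^9$.

For these copies, the ninth singular value of $\mathcal R_{\mathbf p}$ is $\gtrsim H$. The true positions $(u_i,w_j)$ have image $O(\rho H)$, so they lie within $\tilde O(\rho)$ of the three-dimensional kernel. Thus $u_i-w_j=t\,v(u_i,w_j)+\tilde O(\rho)$ for a single $t$. All nine $\lambda$'s therefore agree to within $\tilde O(\rho/H)$.

Fix an edge $(u_1,w_1)$ lying in $\gtrsim H^8$ of these copies. This gives $\gtrsim H^4$ edges $(u_2,w_2)$ with $\lambda$ in an interval of length $\tilde O(\rho/H)$. Subdividing the interval completes the proof. ∎

## 4. Iteration over scales: proof of Theorem 5

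If $H\le K^{1/50}$, apply Proposition 8(a). Otherwise choose scales $h_0<\dots<h_t=H$ with
$$h_{i+1}=h_i^{1.001},\qquad K^{1/200}\le h_0\le K^{1/100}.$$
Put $\kappa=1/(1800C_1)$. The exponents implicit in $\lesssim$ below do not depend on $C_0$, so we may assume that $h_0^\kappa$ is large.

**Normalization.** Let $B$ be a large power of $L$. Discard the edges whose label has first coordinate less than $H/B$ in absolute value. At least half of the edges remain.

Tile the plane by squares of side $H/(10B)$, and let $n(S,S')$ count the edges from $U\cap S$ to $W\cap S'$. Each square is joined to $\lesssim1$ others, and $n(S,S')^{1/2}\le|U\cap S|+|W\cap S'|$. So $\sum n(S,S')^{1/2}\lesssim H^2$, and some $n(S,S')\gtrsim H^4$.

Restrict to this pair of squares and translate. All vertices now have size $\lesssim H$, and all labels have slope $\tilde O(1)$. The first coordinates of any $u\in U$ and $w\in W$ differ by $\gtrsim H$.

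**Tubes.** Let $h$ be one of the scales, and put $\theta=h^2/H^2$. To an edge $(u,w)$ with $u=(x,y)$, assign a pair $(s,b)$. Here $s$ is the slope of the label rounded down to $\theta\mathbb Z$, and $b$ is $y-sx$ rounded down to $\theta H\mathbb Z$. The edges with a given $(s,b)$ form a *tube* $T$, with vertex sets $U_T$ and $W_T$.

There are $\lesssim\theta^{-2}$ tubes. Every vertex $(x,y)$ of $T$ satisfies $|y-sx-b|\lesssim\theta H$. So each pair in $U\times W$ lies in $U_T\times W_T$ for $\lesssim1$ tubes, and
$$\sum_T|U_T||W_T|\lesssim H^4.$$
By (F2), degrees within a tube are at most $2h^2$.

We delete two kinds of tubes. The first kind has $\max(|U_T|,|W_T|)>h^{2+\kappa}$. Such a tube has at most $2h^{-\kappa}|U_T||W_T|$ edges, so we lose $\lesssim H^4h^{-\kappa}$ edges.

For the second kind, put
$$A_s(x,y)=\big(xh/H,\ (y-sx)H/h\big),$$
and delete the tube if $A_s\mathbb Z^2$ has a nonzero vector shorter than $h^{-\kappa}$. In that case there is a fraction $a/q$ with $q\le Hh^{-1-\kappa}$ and $|a|\lesssim q$ such that all slopes in the tube are within $2h^{1-\kappa}/(Hq)$ of $a/q$. By (F2), summing over $a$ and $q$, there are $\lesssim H^2h^{-2\kappa}$ such slopes. So we lose $\lesssim H^4h^{-2\kappa}$ edges.

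**Rescaling.** For a remaining tube, a reduced basis of $A_s\mathbb Z^2$ gives $A_s=A'\gamma$ with $\gamma\in GL_2(\mathbb Z)$ and $\|A'^{-1}\|\ll h^\kappa$. The labels of the tube satisfy $|\gamma v|\ll h^{1+\kappa}$, and $\|\gamma\|\lesssim h^{\kappa-1}H$.

Apply $\gamma$ to the points and labels; this leaves the $\lambda$'s unchanged. Any set of at least $h^{4-\kappa}$ edges of the tube becomes an $(H',h^{9\kappa})$-graph with a $\rho'$-realization, where
$$H'=h^{1+2\kappa},\qquad\rho'=h^{2\kappa-1}/K\le H'^{-1/2}.$$

Suppose that (a) or (b) holds for the surviving edges of the rescaled tube. Apply Proposition 8 repeatedly, setting aside the edges it produces, until fewer than $h^{4-\kappa}$ edges are left. Delete those. The tube has at most $H'^4$ edges, so there are at most $h^{9C_1\kappa}=h^{1/200}$ applications. Over all tubes we lose $\lesssim\theta^{-2}h^{4-\kappa}=H^4h^{-\kappa}$ edges, and we obtain:

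> $(P_h)$ In each tube at scale $h$, the surviving $\lambda$'s lie in at most $h^{1/200}$ intervals of length $h^{-2}$.

**Induction.** At $h=h_0$ we have $\rho'\le1/K\le H'^{-50}$. So (a) holds, and we obtain $(P_{h_0})$.

Assume $(P_{h_i})$ and put $h=h_{i+1}$. A tube at scale $h$ meets $\lesssim(h/h_i)^4\le h^{0.004}$ tubes at scale $h_i$, because each of the two parameters has $\lesssim(h/h_i)^2$ possible values. Its surviving $\lambda$'s therefore lie in $\lesssim h^{0.009}$ intervals of length $h_i^{-2}\le H'^{-3/2}$. So (b) holds, and we obtain $(P_h)$.

The total number of edges deleted is $\lesssim H^4\sum_ih_i^{-\kappa}\ll H^4h_0^{-\kappa}$, so $\gtrsim H^4$ edges survive. At scale $H$ there are $\lesssim1$ tubes. Thus $(P_H)$ gives (b) for the whole surviving graph, which is an $(H,L^C)$-graph for an absolute $C$. A final application of Proposition 8 proves Theorem 5. ∎

## 5. Proof of Theorem 4

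### 5.1 Strips

Let $P=X\times X$. The *index distance* between two points of $P$ is the larger of the two differences between the ranks in $X$ of their coordinates.

Let $0<\varepsilon\le1/100$, and let $\mathcal S$ be a set of fractions in $[\frac14,4]$ with denominators less than $2Q$. Put
$$D_\varepsilon(s)=\#\{(z,z'):|z'-sz|\le\varepsilon\}.$$
A *strip* of slope $s\in\mathcal S$ is a set $\{(x,y)\in P:\ m\varepsilon\le y-sx<(m+2)\varepsilon\}$ with $m\in\mathbb Z$. Strips are indexed by $(s,m)$. Each point lies in two strips of each slope, and each pair of points counted by $D_\varepsilon(s)$ shares a strip of slope $s$.

Since $X$ is $1$-separated, a strip is a chain that increases strictly in both coordinates. Two of its points at horizontal distance $z$ have vertical distance in $[z/5,5z]$, and so have index distance at most $5z$. By (F2), they share $O(1+\varepsilon Q^2/z)$ strips.

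Let $M(b)$ count the pairs at index distance at most $b$, each weighted by the number of strips containing it. Then
$$M(b)\ll N^2(b^2+\varepsilon Q^2b).\tag{6}$$

Let $n_k$ be the number of strips with at least $k$ and fewer than $2k$ points. For $2\le k_0\le k$,
$$n_kk\le2N^2|\mathcal S|,\qquad n_kk^2/k_0\ll M(8N/k_0).\tag{7}$$
The first bound is clear, and the second is trivial for $k_0\le8$. For $k_0>8$, cut the square of ranks into cells of side $\lceil8N/k_0\rceil$. A chain meets at most $k_0/2$ cells, so by Cauchy–Schwarz $\gg k^2/k_0$ of its pairs share a cell.

Taking $k_0=k$ gives $n_kk^2\ll\min(N^2|\mathcal S|k,\,N^4/k)+\varepsilon Q^2N^3$. Summing over dyadic $k$,
$$\sum_{s\in\mathcal S}D_\varepsilon(s)\ll N^3\big(|\mathcal S|^{1/2}+\varepsilon Q^2\log N\big).\tag{8}$$

Now assume the hypotheses of Theorem 4. We may assume that $N$ is large, since otherwise (II) is trivial. As $\mathcal N(X,J)\ll J^2N^3$, we have $J\ge600$.

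Put $\varepsilon=1/J$, and let $\mathcal F_Q$ be the set of reduced fractions in $[\frac12,2]$ with denominator in $[Q,2Q)$. Reducing $j/j'$ to lowest terms gives
$$\mathcal N(X,J)\ll\sum_{Q\le2J\text{ dyadic}}\frac JQ\sum_{s\in\mathcal F_Q}D_\varepsilon(s).$$
By (8), the right side is $\lesssim JN^3$. Hence $\varepsilon\approx1/N$, and for some $Q\le2J$,
$$\sum_{s\in\mathcal F_Q}D_\varepsilon(s)\gtrsim N^3Q.\tag{9}$$

### 5.2 The case $Q\le N^{2/5}$

Let $c(t)=\#\{(s_1,s_2)\in\mathcal F_Q^2:s_1/s_2=t\}$. Sort $z'$ into intervals of length $\varepsilon$ and apply Cauchy–Schwarz. This gives
$$\Big(\sum_{s\in\mathcal F_Q}D_\varepsilon(s)\Big)^2\ll E(X,\varepsilon)\,\#\{(s_1,s_2,z_1,z_2):|s_1z_1-s_2z_2|\le3\varepsilon\}\le E(X,\varepsilon)\sum_tc(t)D_{6\varepsilon}(t).$$

We have $\sum c(t)^2\le\sum_{m\le(4Q)^4}\tau_4(m)^2\lesssim Q^4$. So $c(t)\ge i$ for $\lesssim Q^4/i^2$ values of $t$. If $t$ has denominator in $[Y,2Y)$ and $c(t)>0$, then $Y\ll Q^2\le N^{4/5}$, and the divisor bound gives $c(t)\ll N^{1/10}Q^2/Y$.

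For each dyadic $Y$, apply (8) to the sets $\{t:c(t)\ge i\}$ and sum over $i$. We obtain
$$\sum_tc(t)D_{6\varepsilon}(t)\lesssim\max_YN^3\big(Q^2+\varepsilon YN^{1/10}Q^2\big)\lesssim N^3Q^2.$$
With (9), this gives $E(X,\varepsilon)\gtrsim N^3$. Then (I) follows from (F4).

### 5.3 The case $Q>N^{2/5}$: a local lattice

Take $\mathcal S=\mathcal F_Q$. By (9), $n_kk^2\gtrsim N^3Q$ for some $k\ge2$. By (7), $k\gtrsim N/Q$.

Let $B$ be a large power of $L$. If an interval of length $N$ contains at least $N/B^2$ points of $X$, then (II) holds. Otherwise, pairs in a strip with $z<N$ have index distance $O(N/B^2)$, while pairs with $z\ge N$ share $\lesssim1$ strips. So (6) improves to
$$M(b)\lesssim N^2(b^2+Q^2/B^2).$$
If $k\ge BN/Q$, then (7) with $k_0=BN/Q$ gives $N^2Q^2/B\lesssim N^2Q^2/B^2$, which is false. Hence
$$k\approx N/Q,\qquad n_kk\gtrsim N^2Q^2.$$

**Steps.** Each of these $n_k$ strips contains $\gg k$ consecutive pairs $w<u$, which we call *steps*, with the following two properties:

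* the index distance is $O(N/k)$;
* $\gg k$ points $p$ of the strip satisfy $|p-u|\gg kz$, where $z$ is the horizontal length of the step.

For $k<100$ this is trivial, with $p=w$. Otherwise let $p_1<p_2<\cdots$ be the chain, let $m=\lfloor k/3\rfloor$, and let $Z$ be the horizontal distance from $p_m$ to $p_{2m}$. At least half of the $m$ consecutive pairs between these two points have $z\le4Z/m$ and index distance at most $8N/m$. For each such pair, either all of $p_1,\dots,p_m$ or all of $p_{2m+1},\dots,p_{3m}$ are at distance at least $Z/2$ from $u$.

We thus have $\gtrsim N^2Q^2$ steps, each attached to a strip. By (6), $M(b)\ll N^2Qb$ for $b\le Q$. So we may keep only steps of index distance $\gtrsim Q$.

Each remaining pair has $z\gtrsim Q$ and so lies in $\lesssim1$ strips. Each point is an endpoint of at most four steps of a given slope. A greedy selection therefore leaves $\gtrsim N^2Q^2$ steps that are distinct as pairs and have distinct slopes at every common endpoint.

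**A dense cell.** Cover the square of ranks by $O(k^2)$ overlapping cells of side $O(N/k)$, so that each step lies in one of them. Some cell $I\times I'$, with $|I|,|I'|\lesssim Q$, contains $\gtrsim Q^4$ steps.

Let $\mu_i$ count the pairs in $I$ or in $I'$ at distance in $[2^{i-3},2^{i+4})$. At most $\mu_i^2$ steps in the cell have $z\in[2^i,2^{i+1})$, and $\sum\mu_i\lesssim Q^2$. As in the normalization in §4, a single $i$ accounts for $\gtrsim Q^4$ steps.

Label a step of slope $a/q$ by $v=(q,a)$, so that $u-w=(z/q)v+O(\varepsilon)$. For some $\lambda_0\gtrsim1$, there are $\gtrsim Q^4$ steps in the cell with $z/q\in[\lambda_0,2\lambda_0]$. Take $U$ and $W$ to be two copies of the cell, and divide all points by $\lambda_0$. We obtain an $(H,L^C)$-graph with a $\rho$-realization, where
$$H=5Q,\qquad\rho=2\varepsilon/\lambda_0,\qquad K=1/(\rho H)\approx\lambda_0N/Q.$$

If $K$ is too small for Theorem 5, then $K\lesssim1$, so $\lambda_0\approx1$ and $Q\approx N$. A step then has length $\lesssim N$ and index distance $\gtrsim N$, which gives (II).

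Otherwise Theorem 5 gives $\lambda\in[\lambda_0,2\lambda_0]$ such that $\gtrsim Q^4$ steps satisfy $u-w=\lambda v+O(\varepsilon)$. Keep only these. By Cauchy–Schwarz, there is a vertex $w_0$ whose neighbours $u$ have total degree $\gtrsim Q^4$. There are $\gtrsim Q^2$ such neighbours, and they satisfy
$$u=w_0+\lambda m_u+O(\varepsilon),\tag{10}$$
with distinct $m_u\in\mathbb Z^2$ of length at most $H$.

It now suffices to prove the following.

> $(*)$ There are $\gtrsim N$ elements of $X$ within $\tilde O(1/N)$ of an arithmetic progression with $\lesssim N$ terms.

Indeed, the differences of these elements lie in $\lesssim N$ intervals of length $1/N$, so (I) follows by Cauchy–Schwarz.

If $k\lesssim1$, then $Q\approx N$, and the first coordinates in (10) give $(*)$. So assume that $k$ is large.

### 5.4 Extending the lattice

Put $\eta=1/(k\lambda)\lesssim1/k$. For $p\in P$ write $y=(p-w_0)/\lambda$. By (10) and the second property of steps, there are $\gtrsim Q^4k$ triples $(u,v,p)$ with
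$$|y|\gg kQ,\qquad y\wedge v=m_u\wedge v+\tilde O(\eta).$$
Given $p$ and $v$, the integer $m_u\wedge v$ is determined. Since $v$ is primitive and $|v|\ge Q$, this leaves $O(1)$ choices of $u$. So there are $\gtrsim Q^4k\approx N^2Q^2/k$ pairs $(p,v)$.

For a given $p$, the vectors $v$ are pairwise non-parallel and lie in
$$\Pi=\{v\in\mathbb R^2:\ |v|\le H,\ |y\wedge v|\le2H^2\}.$$
This region has area $\ll Q^3/|y|\ll Q^2/k$, and $Q^2/k\gtrsim N^{1/5}$ is large. By (F1), there are $\gtrsim N^2$ points $p$ that each occur with $\gtrsim Q^2/k$ vectors $v$.

Fix such a point. The area bound forces $|y|\approx kQ\approx N$. Also, $y=(y_1,y_2)$ is within angle $O(1/k)$ of a line with slope in $[\frac12,2]$, so $|y_2|\approx N$.

Apply (F3) to $\Pi$. We have $\|y\wedge v\|\lesssim\eta$ for $\gtrsim H_1H_2$ non-parallel vectors $v=t_1e_1+t_2e_2$, and $H_2$ is large. Some value of $t_1$ occurs $\gtrsim H_2$ times. Taking differences and applying Lemma 6, which is allowed because $k$ is large, gives a positive integer $b_2\lesssim1$ with
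$$\|b_2\,y\wedge e_2\|\lesssim\eta/H_2.$$
If $H_1$ is large, the same argument gives $b_1\lesssim1$ with $\|b_1\,y\wedge e_1\|\lesssim\eta/H_1$. If $H_1\lesssim1$, choose one of our vectors with $t_1\ne0$; then $b_1=b_2|t_1|$ has this property.

Put $b=b_1b_2$. Choose $m=(m_1,m_2)\in\mathbb Z^2$ so that $m\wedge e_i$ is the integer nearest to $by\wedge e_i$ for $i=1,2$. Then
$$|(by-m)\wedge v|\lesssim\eta\qquad\text{for all }v\in\Pi.$$
The region $\Pi$ contains a vector of length $H$ parallel to $y$, and one of length $\approx Q/k$ perpendicular to $y$. Therefore
$$|m\wedge y|\lesssim1/\lambda,\qquad|by-m|\lesssim1.$$
In particular $|m_1|\lesssim N$ and $|m_2|\approx N$, and
$$\lambda y_1=m_1\cdot\frac{\lambda y_2}{m_2}+\tilde O(1/N).\tag{11}$$

As $p$ varies, $y_2$ takes at most $N$ values, and $m_2=by_2+\tilde O(1)$ takes $\lesssim1$ values for each of them. So $\gtrsim N$ of our points share the same $(y_2,m_2)$. Their first coordinates are distinct elements of $X$, and (11) gives $(*)$. This proves Theorem 4. ∎

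## 6. Pair correlation

**Proof of Theorem 2.** By (F4) we may rescale so that the sequence is $1$-separated. Take $L=(\log N)^{10}$. If $C$ is sufficiently large, then (I) and (II) both fail for all sufficiently large $N$. Theorem 4 gives
$$\mathcal N(X_N,J)\le N^4(\log N)^{-10}\qquad(1\le J\le LN).$$

Fix a rational $s>0$ and an integer $r\ge1$. Selberg's trigonometric polynomials [Mo, Ch. 1] satisfy $f^-\le\mathbf 1_{\|x\|\le s/N}\le f^+$. They have degree at most $rN$, mean $2s/N\pm1/(rN+1)$, and Fourier coefficients $O_s(1/N)$. For $f=f^\pm$ put
$$Y_N(\alpha)=\frac1N\sum_{m\ne n\le N}\ \sum_{j\ne0}\hat f(j)\,e^{2\pi ij\alpha(x_m-x_n)}.$$

Let $d\mu=(\sin\pi\alpha/\pi\alpha)^2d\alpha$. Its Fourier transform is bounded by $1$ and supported in $[-1,1]$. Split $Y_N$ according to the signs of $j$ and $m-n$, and the dyadic range $[J,2J)$ of $|j|$. Each of the $O(\log N)$ pieces has $L^2(\mu)$ norm $\ll N^{-2}\mathcal N(X_N,J)^{1/2}$. Hence
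$$\int|Y_N|^2\,d\mu\ll(\log N)^{-8}.$$

This is summable along $N_t=\lfloor e^{\sqrt t}\rfloor$, so $Y_{N_t}\to0$ almost everywhere. Letting $r\to\infty$, we find that for almost every $\alpha$, $R_{N_t}(s,\alpha)\to2s$ for all rational $s>0$.

Finally, $N_{t+1}/N_t\to1$. Let $s>0$ be real and take rationals $0<s'<s<s''$. For $t$ sufficiently large and $N_t\le N\le N_{t+1}$,
$$N_tR_{N_t}(s',\alpha)\le NR_N(s,\alpha)\le N_{t+1}R_{N_{t+1}}(s'',\alpha).$$
The theorem follows. ∎

**Proof of Theorem 1.** We have $E(X_N,1/N)\le E(X_N,1)$. If an interval of length $N$ contains $M$ points of $X_N$, then $E(X_N,1)\gg M^4/N$ by Cauchy–Schwarz. So Theorem 1 follows from Theorem 2, with $C$ replaced by $4C$. ∎

**Proof of Corollary 3.** Rescale so that the sequence is $1$-separated. Let $C'\ge1$ be the constant in Theorem 2, and put $L=(\log N)^{C'}$. The interval condition holds if $C\ge C'$.

Suppose that $E(X_N,1/N)\ge N^3/L$ for arbitrarily large $N$. Use §5.1 with $\mathcal S=\{1\}$ and $\varepsilon=1/N$. Some $k$ has $n_kk^2\gtrsim N^3$. By (7), $k\approx N$ and $M(8N/k)\gtrsim N^2$. So there are $\gtrsim N^2$ quadruples $(a,b,i,j)$ with $a,b\le N$, $1\le i,j\lesssim1$ and
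$$|(x_{a+i}-x_a)-(x_{b+j}-x_b)|\le2/N.$$
For fixed $b,i,j$, the first difference grows by $\gg(\log N)^C/N^2$ each time $a\ge2$ increases by one. So there are $O(N/(\log N)^C)$ choices of $a$, and $\lesssim N^2/(\log N)^C$ quadruples in all. This is a contradiction when $C$ is sufficiently large, so Theorem 2 applies. ∎

## References

* [AEM] C. Aistleitner, D. El-Baz, M. Munsch, *A pair correlation problem, and counting lattice points with the zeta function*, Geom. Funct. Anal. 31 (2021).
* [ALL] C. Aistleitner, G. Larcher, M. Lewko, *Additive energy and the Hausdorff dimension of the exceptional set in metric pair correlation problems*, with an appendix by J. Bourgain, Israel J. Math. 222 (2017).
* [Ba] W. D. Banks, *The Alpöge–Claude proof of the Riemann hypothesis*, arXiv:2612.09198.
* [BM] T. Bera, E. Malavika, *Metric Poissonian pair correlation and additive energy*, arXiv:2506.15274.
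* [Bo] J. Bourgain, *A quantitative Oppenheim theorem for generic diagonal quadratic forms*, Israel J. Math. 215 (2016).
* [BW] T. F. Bloom, A. Walker, *GCD sums and sum-product estimates*, Israel J. Math. 235 (2020).
* [GK] A. Ghosh, V. V. Kumaraswamy, *Some new results in quantitative Diophantine approximation*, arXiv preprint (2021).
* [GSW] L. Guth, N. Solomon, H. Wang, *Incidence estimates for well spaced tubes*, Geom. Funct. Anal. 29 (2019).
* [HB] D. R. Heath-Brown, *The density of rational points on curves and surfaces*, Ann. of Math. 155 (2002).
* [KW] B. Kerr, H. Wang, *Metric Poissonian pair correlation for real sequences and energy estimates*, arXiv:2506.17031.
* [La] G. Laman, *On graphs and rigidity of plane skeletal structures*, J. Engrg. Math. 4 (1970).
* [Mo] H. L. Montgomery, *Ten Lectures on the Interface Between Analytic Number Theory and Harmonic Analysis*, AMS (1994).
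* [RT] Z. Rudnick, N. Technau, *The metric theory of the pair correlation function of real-valued lacunary sequences*, Illinois J. Math. 64 (2020).
* [ST] J. Solymosi, G. Tardos, *On the number of k-rich transformations*, Proc. 23rd Symposium on Computational Geometry (2007).
* [TZZ] B. Tan, Z. Zhang, Q.-L. Zhou, *Metric Poissonian pair correlation property*, Parts 1 and 2, arXiv:2610.22836 and arXiv:2610.22833.
* [Wa] A. Walker, *The primes are not metric Poissonian*, Mathematika 64 (2018).
* [Wl] M. N. Walsh, *The algebraicity of ill-distributed sets*, Geom. Funct. Anal. 24 (2014).
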